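\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\title{Exponential volume increase under drilling of geodesics in hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fb}{{\mathfrak{b}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Removing a simple closed geodesic from a finite volume hyperbolic
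3--manifold increases the volume. Bridgeman conjectured that the
increase is at most $\pi$ times the length of the geodesic. The
constant $\pi$ is known to fail, which leaves the question of what
bound in terms of length does hold. We show that no linear,
polynomial, or subexponential bound holds. The Borromean rings
complement contains arbitrarily long simple closed geodesics, of
length $\ell$, whose complements have volume at least
$c\,e^{\ell/4}$. The same growth occurs among closed manifolds of
bounded volume. We also prove that $e^{\ell/4}$ is the fastest growth
possible in any fixed manifold, and that an exponential bound holds
for all manifolds at once.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the study of hyperbolic 3--manifolds is to predict
how their geometry responds to a change in topology. One of the
simplest changes is the removal of a closed geodesic.

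Let $M$ be an orientable hyperbolic 3--manifold of finite volume, and
let $\gamma$ be a simple closed geodesic in $M$, of length
$\ell(\gamma)$. The complement $M\setminus\gamma$ also admits a
complete hyperbolic metric \cite{Agol, Kojima}, and we say that it is
obtained by \emph{drilling} $\gamma$. We write
$\vol(M\setminus\gamma)$ for its volume in that metric. Thurston
showed that this is larger than $\vol(M)$ \cite{Thurston}.

For short geodesics the increase is well understood. Neumann and
Zagier showed that it is asymptotic to $\pi\ell(\gamma)/2$ for the
cores of long Dehn fillings \cite{NZ}, and Hodgson and Kerckhoff made
this effective \cite{HK}. Bridgeman proved that the increase is at
most $\pi\ell(\gamma)$ in a certain family of manifolds, and
conjectured the same inequality in general \cite{Bridgeman}. Agol
reported computer examples in which it fails, and bounded
$\vol(M\setminus\gamma)/\vol(M)$ in terms of the radius of an embedded
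tube about $\gamma$ \cite{Agol}. That estimate was improved by Agol,
Storm, and Thurston \cite{AST}, again in terms of the tube radius.
Recently, Viaggi has given linear bounds for drilling and filling
\cite{Viaggi}. In a parallel setting, Bergeron, Pinsky, and Silberman
proved a bound linear in length for complements of periodic orbits of
the geodesic flow of a fixed hyperbolic surface \cite{BPS}.

In this paper we return to Bridgeman's problem, and ask what can be
said from the length alone. One might expect his inequality to hold
with a larger constant, or with a power of $\ell(\gamma)$. It does not,
even inside a single manifold.

\begin{theorem}\label{thm:main}
Let $N$ be the complement of the Borromean rings. For all large $k$
there is a simple closed geodesic $\gamma_k$ in $N$ such that
\[
\ell(\gamma_k)=4\log k+O(1)
\qquad\text{and}\qquad
\vol(N\setminus\gamma_k)\geq 2k/3 .
\]
\end{theorem}

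By Dehn filling, we obtain the same behavior in closed manifolds.

\begin{theorem}\label{thm:closed}
There is a constant $c>0$ with the following property. For all large
$L$ there is a closed hyperbolic integer homology sphere $M$ with
$\vol(M)<7.33$, containing a simple closed geodesic $\gamma$ with
$\ell(\gamma)\leq L$ and $\vol(M\setminus\gamma)\geq c\,e^{L/4}$.
\end{theorem}

Thus neither the difference nor the ratio of the two volumes is bounded
by a subexponential function of the length. In particular, any linear
bound for drilling must involve some further quantity, such as the
tube radius. Our last result shows that exponential growth is the worst
that can happen.

\begin{theorem}\label{thm:upper}
Let $\gamma$ be a simple closed geodesic of length $\ell$ in an
orientable hyperbolic 3--manifold $M$ of finite volume.
\begin{enumerate}
\item There is a universal constant $K$ such that
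$\vol(M\setminus\gamma)\leq K e^{9\ell}\vol(M)$.
\item There is a constant $K_M$, depending only on $M$, such that
$\vol(M\setminus\gamma)\leq K_M\, e^{\ell/4}$. If $M$ is closed, then
also $\vol(M\setminus\gamma)\leq K_M(1+\ell)^5$.
\end{enumerate}
\end{theorem}

So the largest volume obtained from $N$ by drilling a geodesic of
length at most $L$ is comparable to $e^{L/4}$, up to constant factors.

The construction in Theorem \ref{thm:main} resembles one that Burton and Purcell used
to study unknotting tunnels \cite{BP}. They change generators so that a
geodesic contains an arc joining the centers of two isometric spheres.
They then move the spheres until this arc passes through another
strand of the same geodesic, and detect the crossing by projecting to
the sphere at infinity. One crossing suffices for their purpose. We
move the centers a distance comparable to $k$, by multiplying by a
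parabolic element. This costs only a multiple of $\log k$ in length,
but the arc now passes over and under a second arc about $k$ times. A
symmetry of $N$ keeps the two arcs from colliding and makes the pattern
of crossings periodic. We show that each period contributes a definite
amount of volume. As in \cite{BP}, twisting is converted into Dehn
filling along long slopes, and a final Dehn filling carries the example
to other manifolds.

We do not determine the best exponent in the uniform bound of
Theorem \ref{thm:upper}(1); it lies between $1/4$ and $9$. Our examples
also use the symmetry of $N$ in an essential way, and so we ask the
following.

\begin{question}
Is the rate $e^{\ell/4}$ attained in every cusped hyperbolic
3--manifold? Every closed hyperbolic 3--manifold contains infinitely
many simple closed geodesics \cite{LM}. What is the degree of growth of
the volumes of their complements?
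\end{question}

\subsection{Acknowledgments}
We draw on the following work. Kuhlmann constructed
simple closed geodesics that make one long excursion into a cusp, and
checked simplicity by comparing the excursion with the cusp lattice
\cite{Kuhlmann}. Lemma \ref{lem:fill} is a special case of a known
principle, proved in general by Cremaschi and
Rodr\'{\i}guez-Migueles \cite{CRM}. The use of a reflection to estimate
slope lengths comes from the theory of augmented links; see
\cite{Purcell}. Lemma \ref{lem:straight} is Thurston's straightening
argument \cite{Thurston}.

\section{Background}

In this section we recall a lower bound for the volume of a Dehn
filling, apply it to links in the product of a surface and a circle,
and describe the manifold $N$. All 3--manifolds are orientable, and
$S^1=\RR/\ZZ$.

\subsection{Volume and Dehn filling}

We use the following theorem of Futer, Kalfagianni, and Purcell
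\cite[Theorem 1.1]{FKP}.

\begin{theorem}\label{thm:FKP}
Let $Y$ be a hyperbolic 3--manifold of finite volume, with disjoint
horoball neighborhoods of some of its cusps. On each of these choose a
slope of length at least $s$, where $s>2\pi$. Then Dehn filling along
the chosen slopes gives a hyperbolic manifold of volume at least
$\bigl(1-(2\pi/s)^2\bigr)^{3/2}\vol(Y)$.
\end{theorem}

\begin{lemma}\label{lem:unit}
For each cusp of $Y$, take the open horoball neighborhood on whose
boundary the shortest slope has length $1$. These neighborhoods are
embedded and disjoint, and each has volume at least $\sqrt3/4$.
\end{lemma}

\begin{proof}
Take two of the corresponding horoballs in upper half space. We may
assume that one is centered at $\infty$, has height $1$, and is
preserved by $z\mapsto z+1$, and that the other is centered at $0$ and
has diameter $D$. The second is preserved by an element
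$z\mapsto z/(cz+1)$ with $|c|=1/D$. The Shimizu--Leutbecher lemma
\cite[Proposition II.C.5]{Maskit} gives $|c|\geq1$, so the horoballs
are disjoint. A flat torus with shortest slope $1$ has area at least
$\sqrt3/2$, and the volume of a cusp is half the area of its boundary.
\end{proof}

\subsection{Links in a surface times a circle}

\begin{lemma}\label{lem:fill}
Let $\fa$ and $\fb$ be transverse embedded multicurves on a connected
orientable punctured surface $S$, such that each component of either
one meets the other. Suppose that each complementary region of
$\fa\cup\fb$ is a once--punctured disk or a disk with at least four
corners, and that no edge of $\fa\cup\fb$ has unpunctured regions on
both sides. Then
\[
(S\times S^1)\setminus\bigl(\fa\times\{0\}\ \cup\ \fb\times\{\tfrac12\}\bigr)
\]
is hyperbolic.
\end{lemma}

\begin{proof}
An innermost bigon between $\fa$ and $\fb$ would be a complementary
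region with two corners. So there are no bigons, and $\fa$ and $\fb$
are in minimal position. No component bounds a disk or a
once--punctured disk, since an arc of the other multicurve would cut
off a bigon. No two components of $\fa$ are parallel, since the annulus
between them would contain an edge of $\fb$ with unpunctured regions on
both sides. The same holds for $\fb$. Finally, by the hypothesis on
regions, every essential nonperipheral curve has positive intersection
number with $\fa$ or with $\fb$.

Hence $S\times[0,\frac12]$, with parabolic locus given by
$\fa\times\{0\}$, $\fb\times\{\frac12\}$ and the punctures, is an
acylindrical pared manifold. By Thurston's uniformization theorem
\cite{Morgan}, it has a finite volume hyperbolic structure with totally
geodesic boundary. The manifold in the statement is its double.
\end{proof}

\begin{define}\label{def:twist}
Let $\Sigma_0$ be a connected orientable surface of finite type, and
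write $x$ for the $S^1$ coordinate on $\Sigma_0\times S^1$. Let $L$ be
a link in $\Sigma_0\times S^1$ that projects to an immersed multicurve
$G$ in general position. Assume that each component has a crossing, and
that each complementary region of $G$ is a disk or a once--punctured
disk.

We say $L$ is \emph{balanced} if, over each crossing of $G$, the
$x$--coordinates of the two strands differ by $\frac12$. In this case
$2x$ descends to a continuous map $F\colon G\to S^1$. The \emph{twist}
$\tw(R)$ of an unpunctured region $R$ is the degree of $F$ along the
boundary of $R$. We call $R$ \emph{flat} if $\tw(R)=0$, and
\emph{twisted} otherwise.
\end{define}

\begin{prop}\label{prop:volume}
Let $L$ be a balanced link with $r\geq1$ twisted regions. Suppose that
\begin{enumerate}
\item every flat region has at least four corners;
\item no edge of $G$ has flat regions on both sides;
\item $|\tw(R)|\geq32$ for every twisted region $R$.
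\end{enumerate}
Then $(\Sigma_0\times S^1)\setminus L$ is hyperbolic, with volume at
least $r/3$.
\end{prop}

\begin{proof}
Remove one point from each twisted region of $\Sigma_0$. Call the
result $\Sigma$, and set $Y=(\Sigma\times S^1)\setminus L$. Each new
puncture gives an end of $Y$. On it, let $\lambda$ be the $S^1$ fiber,
and let $\mu$ be a small loop about the puncture with $x$ constant.
Filling along all of the slopes $\mu$ recovers
$(\Sigma_0\times S^1)\setminus L$.

The map $F$ extends over each flat region, because its degree is zero,
and over each punctured region. So we obtain $F\colon\Sigma\to S^1$.
Define an involution of $\Sigma\times S^1$ by
\[
\rho(p,x)=(p,\,F(p)-x).
\]
Its fixed set $\widetilde\Sigma=\{(p,x): 2x=F(p)\}$ is a double cover
of $\Sigma$ that contains $L$. In particular, $\rho$ restricts to an
involution of $Y$.

First we show that $Y$ is hyperbolic. Let $\fa$ be $L$, regarded as a
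multicurve on $\widetilde\Sigma$, and let $\fb$ be its image under the
deck transformation. Pull the bundle $\Sigma\times S^1$ back to
$\widetilde\Sigma$, and trivialize it by the tautological section. The
preimage of $L$ is then $\fa\times\{0\}\cup\fb\times\{\frac12\}$. The
union $\fa\cup\fb$ is the preimage of $G$, so by (1) and (2), Lemma
\ref{lem:fill} applies to each component of $\widetilde\Sigma$. Thus
$Y$ is finitely covered by a hyperbolic manifold of finite volume. So
it is irreducible, atoroidal and not Seifert fibered, and hence is
hyperbolic.

By Mostow--Prasad rigidity, $\rho$ is homotopic to an isometry of $Y$.
Consider the cusp coming from a twisted region $R$. With suitable
orientations, $\rho$ acts on its lattice by
\[
\lambda\mapsto-\lambda,\qquad \mu\mapsto\mu+\tw(R)\,\lambda .
\]
This map is orthogonal, so its fixed vector
$\mu+\frac12\tw(R)\lambda$ is perpendicular to $\lambda$. On the cusp
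neighborhoods of Lemma \ref{lem:unit} we therefore have
\[
|\mu|\geq\tfrac12|\tw(R)|\,|\lambda|\geq16 .
\]
That lemma also gives $\vol(Y)\geq r\sqrt3/4$. By Theorem
\ref{thm:FKP}, the filled manifold is hyperbolic, with volume at least
\[
\bigl(1-(2\pi/16)^2\bigr)^{3/2}\,\frac{\sqrt3}{4}\,r>\frac r3.
\qedhere
\]
\end{proof}

\subsection{The Borromean rings}

\begin{example}\label{ex:borromean}
In the 3--torus $\RR^3/\ZZ^3$, with coordinates $(x,u,w)$, consider the
three disjoint circles
\[
R_0=\{u=w=0\},\quad
R_1=\{x=0,\ w=\tfrac12\},\quad
R_2=\{x=u=\tfrac12\}.
\]
It is well known that their complement is homeomorphic to the
Borromean rings complement $N$, whose volume is $7.327\ldots$; see
\cite{Thurston}.

The reflections $x\mapsto-x$, $u\mapsto-u$ and $w\mapsto-w$ preserve
the three circles. The quotient of $N$ by these reflections is the box
$[0,\frac12]^3$ with three skew edges removed. It is realized in
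$\HH^3$ as a right-angled triangular bipyramid with three ideal
vertices, and this gives the hyperbolic structure on $N$. The symmetry
$(x,u,w)\mapsto(\frac12-x,w,u)$ of the box is an isometry of the
bipyramid. Hence
\[
\sigma(x,u,w)=(x+\tfrac12,\,w,\,u)
\]
is an orientation reversing isometric involution of $N$.

The arcs $a=\{x=0,\ w=0\}\setminus R_0$ and
$b=\{x=\frac12,\ u=0\}\setminus R_0$ each lie in the intersection of
two mirrors. So they are disjoint simple geodesics, with all four ends
in the cusp at $R_0$. They are exchanged by $\sigma$.

Let $C$ be a small horoball neighborhood of that cusp. Its cross
section is a flat torus made of eight rectangles, one from each copy
of the box. We give it linear coordinates $(x,y)\in\RR^2/\ZZ^2$, where
$y=0,\frac14,\frac12,\frac34$ correspond to the directions
$+u,+w,-u,-w$. In these coordinates:
\begin{enumerate}
\item $\sigma$ acts by $(x,y)\mapsto(x+\frac12,\ \frac14-y)$;
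\item $a$ meets $C$ in the vertical rays over $(0,0)$ and
$(0,\frac12)$;
\item $b$ meets $C$ in the vertical rays over $(\frac12,\frac14)$ and
$(\frac12,\frac34)$.
\end{enumerate}

Let $\Sigma_0$ be the $(u,w)$--torus punctured at the origin. Then
$N=(\Sigma_0\times S^1)\setminus(R_1\cup R_2)$. We choose the
identification of the box with the bipyramid so that, inside $C$, the
projection to $\Sigma_0$ is the map that forgets $x$.
\end{example}

\section{Geodesics in the Borromean rings complement}

In this section we construct the geodesics $\gamma_k$, and check that
$\gamma_k\cup R_1\cup R_2$ satisfies the hypotheses of Proposition
\ref{prop:volume}.

Write $N=\HH^3/\Gamma$ in the upper half space model, with $C$ lifting
to the horoball $H=\{t\geq t_0\}$ about $\infty$. We use $(x,y)$ as
real linear coordinates on $\CC$, so that the stabilizer of $\infty$
consists of the translations by $\ZZ^2$.

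The vertical lines over $(0,0)$ and $(0,\frac12)$ are both lifts of
$a$, one for each end. So there is $g\in\Gamma$ with $g(0)=\infty$ and
$g(\infty)=(0,\frac12)$. Set
\[
v_k=\bigl(64(k+\tfrac14)+\tfrac12,\ \ k+\tfrac14\bigr).
\]
Since $-v_k\equiv(\frac12,-\frac14)\equiv\sigma(0,\frac12)$ modulo
$\ZZ^2$, there is a lift $\sigma_k$ of $\sigma$ that fixes $\infty$ and
takes $(0,\frac12)$ to $-v_k$. Put $h_k=\sigma_k g$. This is again a
lift of $\sigma$, so $h_k^2\in\Gamma$.

\begin{lemma}\label{lem:shape}
For large $k$, the element $h_k^2$ is loxodromic, and its axis projects
to a closed geodesic $\gamma_k$ of length $4\log k+O(1)$. Moreover:
\begin{enumerate}
\item Outside $C$, the curve $\gamma_k$ consists of two arcs, which
converge smoothly to $a\setminus C$ and $b\setminus C$ as
$k\to\infty$.
\item Inside $C$, it consists of two arcs $A$ and $B=\sigma(A)$. The
arc $A$ is the image of the part in $H$ of a semicircle with endpoints
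$z_0=O(1/k)$ and $z_1=-v_k+O(1/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isometry $h_k$ reverses orientation, takes $0$ to $\infty$, and
takes $\infty$ to $-v_k$. That is, the isometric spheres of $h_k$ and
$h_k^{-1}$ are centered at $0$ and $-v_k$. In the complex coordinate,
\[
h_k(z)=-v_k+\kappa/\bar z .
\]
The constant $\kappa$ does not depend on $k$, since the $\sigma_k$
differ by translations. For large $k$, the map $h_k$ is a contraction
near $-v_k$, and its inverse is a contraction near $0$. This gives
fixed points $z_1$ and $z_0$ as in (2). The translation length of $h_k$
along the semicircle joining them is
$\log(|z_1|^2/|\kappa|)=2\log k+O(1)$, and that of $h_k^2$ is twice
this.

The horoball $h_k^{-1}(H)=g^{-1}(H)$ is centered at $0$ and does not
depend on $k$. A fundamental segment for $h_k$ runs from the point
where the semicircle leaves $g^{-1}(H)$ to the point where it leaves
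$H$. The part of this segment between the two horoballs converges to
the vertical segment over $0$ joining them, which projects to
$a\setminus C$. The remaining part projects to $A$. The next
fundamental segment projects to the image of the first under $\sigma$.
\end{proof}

Each of $A$ and $B$ consists of two strands descending from its highest
point. We call them $A_\pm$ and $B_\pm=\sigma(A_\pm)$, where $A_+$ is
the strand that ends near $z_0$. Let $(c_1,c_2)$ be the midpoint of
$z_0$ and $z_1$, and write $z_0-z_1$ as a multiple of
$(64+\epsilon,\,1)$. Because $\sigma$ preserves height, one parameter
$\eta$ describes all four strands at each height:
\begin{equation}\label{eq:strands}
\begin{aligned}
A_\pm&=\bigl(c_1\pm(64+\epsilon)\eta,\ \ c_2\pm\eta\bigr),\\
B_\pm&=\bigl(c_1+\tfrac12\pm(64+\epsilon)\eta,\ \ \tfrac14-c_2\mp\eta\bigr).
\end{aligned}
\end{equation}
Here $\eta$ increases from $0$, at the top of the arcs, to a value
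$\eta_k$ on $\partial C$. From Lemma \ref{lem:shape} and the definition
of $v_k$, as $k\to\infty$,
\begin{equation}\label{eq:estimates}
\eta_k=\tfrac k2+\tfrac18+o(1),\qquad
2\epsilon\eta_k=\tfrac12+o(1),\qquad
\tfrac14-2c_2=k+\tfrac12+o(1).
\end{equation}

\begin{prop}\label{prop:simple}
For large $k$, the geodesic $\gamma_k$ is simple.
\end{prop}

\begin{proof}
Outside $C$ this follows from Lemma \ref{lem:shape}(1), since $a$ and
$b$ are disjoint and simple. Inside $C$, two strands can meet only at a
value of $\eta$ where their $y$--coordinates agree modulo $1$. By
\eqref{eq:strands} and \eqref{eq:estimates}, apart from the tops of the
two arcs, this happens in the following cases only.
\begin{enumerate}
\item[(I)] The pairs $A_+,A_-$ and $B_+,B_-$, when $\eta=j/2$ for
$j=1,\dots,k$. The $x$--coordinates differ by $64j+j\epsilon$, and
$0<j\epsilon\leq\frac12+o(1)$.
\item[(II)] The pairs $A_+,B_+$ and $A_-,B_-$, when
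$\eta=j/2-1/4+o(1)$ for $j=1,\dots,k$. The $x$--coordinates differ by
$\frac12$.
\end{enumerate}
In neither case is the difference an integer.
\end{proof}

Let $L_k=\gamma_k\cup R_1\cup R_2$. This is a link in
$\Sigma_0\times S^1$ whose complement is $N\setminus\gamma_k$.

\begin{lemma}\label{lem:regions}
For large $k$, the link $L_k$ is isotopic to a balanced link that
satisfies the hypotheses of Proposition \ref{prop:volume}, with
$r=2k+2$.
\end{lemma}

\begin{proof}
Let $D\subset\Sigma_0$ be the punctured disk onto which $C$ projects.
Over $D$, the crossings of the projection are those listed in (I) and
(II). Outside $D$, the projection is close to the four lines $u=0$,
$u=\frac12$, $w=0$ and $w=\frac12$. These cut $\Sigma_0\setminus D$
into four quadrants. Each quadrant has three corners at crossings, and
meets $\partial D$ in one interval.

We balance the link by moving it in the $x$ direction. Choose a
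continuous function $\theta(\eta)$ with $\theta(0)=0$ and
$\theta(\eta)=\frac12$ for $\eta\geq\frac14$. In \eqref{eq:strands},
replace the term $\epsilon\eta$ by $\theta(\eta)/2$, using a straight
line homotopy. At a crossing of type (I), the fractional part of the
difference in $x$ moves from $j\epsilon$ to $\frac12$ without leaving
$(0,1)$. At a crossing of type (II), the difference does not change.
So the homotopy is an isotopy. By \eqref{eq:estimates}, it moves the
points on $\partial C$ by $o(1)$. Outside $C$, a further isotopy of
size $o(1)$ makes $x$ equal to $0$ or $\frac12$ near the three
crossings there.

The link is now balanced. Outside $D$, the map $F=2x$ is within $o(1)$
of $0$. Over $D$, on the two strands with subscript $\pm$, we have
\begin{equation}\label{eq:F}
F=2c_1\pm\Phi(\eta),\qquad\text{where }\ \Phi(\eta)=128\eta+\theta(\eta).
\end{equation}

Next we find the regions. For small $\eta>0$, the strands occur around
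the $y$--circle in the order $A_-,A_+,B_+,B_-$. Call a gap between
neighboring strands \emph{pure} if their subscripts agree, and
\emph{mixed} otherwise. The four gaps are alternately pure and mixed,
and this remains so as $\eta$ increases. A crossing of type (II) ends
one pure gap and begins another. At $\eta=j/2$, the two crossings of
type (I) end both mixed gaps and begin new ones. Each pure gap
continues through this level, with both of its subscripts changing at
once. So the regions are as follows.

\emph{The punctured region.} It consists of the part of $D$ above the
tops of $A$ and $B$, together with the first two pure gaps. It is a
once--punctured disk.

\emph{Regions swept out by the other pure gaps.} Those contained in $D$
are quadrilaterals. The last two continue into quadrants, and have six
corners each. By \eqref{eq:F}, $F$ takes the same value at the two ends
of a pure gap. So $F$ extends over the part of such a region in $D$,
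by making it constant across each gap. It also extends over a quadrant,
where its boundary values are near $0$. Hence all of these regions are
flat.

\emph{Regions swept out by mixed gaps.} For each $j=0,\dots,k-1$, two
of these lie between $\eta=j/2$ and $\eta=(j+1)/2$. The values of $F$
at the two ends of a mixed gap differ by $\pm2\Phi(\eta)$. So such a
region has twist
\[
\pm2\bigl(\Phi(\tfrac{j+1}2)-\Phi(\tfrac j2)\bigr),
\]
which is $\pm129$ for $j=0$ and $\pm128$ for $j\geq1$. Two more regions
begin at $\eta=k/2$ and continue into quadrants. By
\eqref{eq:estimates}, their twist is
\[
\pm2\bigl(\Phi(\eta_k)-\Phi(\tfrac k2)\bigr)+o(1)=\pm32+o(1).
\]
As the twist is an integer, it equals $\pm32$.

Thus there are $2k+2$ twisted regions, and hypotheses (1) and (3) hold.
Finally, pure and mixed gaps alternate, and so the four quadrants are
alternately flat and twisted. Hence every edge has a twisted region on
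one side, which gives (2).
\end{proof}

The following is Theorem \ref{thm:main} from the introduction.

\begin{theorem}\label{thm:borromean}
For large $k$, the curve $\gamma_k$ is a simple closed geodesic in $N$
with $\ell(\gamma_k)=4\log k+O(1)$ and
$\vol(N\setminus\gamma_k)\geq 2k/3$.
\end{theorem}

\begin{proof}
The length is given by Lemma \ref{lem:shape}, and simplicity by
Proposition \ref{prop:simple}. The volume bound follows from Lemma
\ref{lem:regions} and Proposition \ref{prop:volume}.
\end{proof}

\section{Closed manifolds}

We now carry the examples of the previous section into closed
manifolds.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $M_j$ be obtained by $1/j$ surgery on each component of the
Borromean rings. The components have pairwise linking number zero, so
$M_j$ is an integer homology sphere. By Thurston's Dehn filling theorem
\cite{Thurston}, $M_j$ is hyperbolic for large $j$, its volume is less
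than $\vol(N)<7.33$, and $M_j$ converges geometrically to $N$.

Fix a large $k$. The metrics converge smoothly on a neighborhood of
$\gamma_k$. So the geodesic $\gamma_{k,j}$ in $M_j$ homotopic to
$\gamma_k$ converges smoothly to $\gamma_k$. For large $j$ it is simple,
is isotopic to $\gamma_k$, and has length at most $\ell(\gamma_k)+1$.
Then $M_j\setminus\gamma_{k,j}$ is the Dehn filling of
$N\setminus\gamma_k$ along the same three slopes. Applying Thurston's
theorem to $N\setminus\gamma_k$, we see that
$\vol(M_j\setminus\gamma_{k,j})\geq k/2$ for large $j$.

Given $L$, Theorem \ref{thm:borromean} lets us take $k$ to be at least
a fixed multiple of $e^{L/4}$ while keeping $\ell(\gamma_k)+1\leq L$.
\end{proof}

If we fill only two of the three cusps, the same proof gives examples
in complements of knots in $S^3$.

\section{Upper bounds}

In this section we prove Theorem \ref{thm:upper}. In each case we
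triangulate all of $M\setminus\gamma$ except for some pieces with
abelian fundamental group, and count tetrahedra.

\subsection{Counting tetrahedra}

Let $v_3$ denote the volume of a regular ideal tetrahedron.

\begin{lemma}\label{lem:straight}
Let $X$ be a hyperbolic 3--manifold of finite volume, and let
$Z\subset X$ be a compact set triangulated with $T$ tetrahedra. Suppose
that the closure of $X\setminus Z$ lies in an open set $V$, each of
whose components has abelian image in $\pi_1(X)$. Then
$\vol(X)\leq v_3T$.
\end{lemma}

\begin{proof}
The fundamental class of $X$, relative to its cusps, is represented by
the $T$ tetrahedra together with singular simplices in $V$. Each
component of the preimage of $V$ in $\HH^3$ has abelian stabilizer,
which fixes a point of $\HH^3\cup\partial\HH^3$. Equivariantly move all
vertices in the component to such a point, and straighten the
simplices. The signed volumes of the straightened simplices sum to
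$\vol(X)$. Those that came from $V$ are degenerate, and each of the
others has volume at most $v_3$.
\end{proof}

Suppose we have a triangulation in which $\gamma$ is a subcomplex.
Passing to the second barycentric subdivision, and putting a regular
neighborhood of $\gamma$ into $V$, multiplies the number of tetrahedra
by at most a constant. So it suffices to count tetrahedra in such a
triangulation.

\begin{lemma}\label{lem:cells}
Consider a finite collection of compact convex polyhedra in $M$ with
disjoint interiors, possibly with faces identified. Suppose that each
has at most $n$ faces and touches at most $n$ others. Let $m_P$ be the
number of segments of $\gamma$ in $P$ and in the polyhedra touching
$P$. Then the union has a triangulation with at most
$K_n\sum_P(1+m_P)^5$ tetrahedra that meets $\gamma$ in a subcomplex,
where $K_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Cut each polyhedron $P$ along two planes through each segment of
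$\gamma$ in $P$. This gives $O((1+m_P)^3)$ convex cells. Subdivide the
faces and edges of $P$ further by the cells of its neighbors, which
adds $O(1+m_P)$ lines and points. The boundary of each cell then has
$O((1+m_P)^2)$ vertices, edges and faces. Take the barycentric
subdivision.
\end{proof}

\subsection{A bound for all manifolds}

\begin{proof}[Proof of Theorem \ref{thm:upper}(1)]
By the Margulis lemma, there is a universal $\epsilon_0\in(0,1)$ such
that, for $\iota\leq\epsilon_0$, each component of $\{\inj<\iota\}$ is a
tube or a cusp. We choose a scale $\iota$ in one of two ways.

If $\inj<\epsilon_0/10$ along all of $\gamma$, then $\gamma$ is the
core of a tube. In this case set $\iota=\epsilon_0/5$.

Otherwise some $p\in\gamma$ has $\inj(p)\geq\epsilon_0/10$. Suppose
that $q\in\gamma$ has $\inj(q)=s<1$. Lift $p$ and $q$ to points at
distance at most $\ell/2$, and take an element of $\pi_1(M)$ that moves
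the lift of $q$ by $2s$. Its powers with exponents between $0$ and
$1/(2s)$ carry the ball of radius $\epsilon_0/10$ about the lift of $p$
to disjoint balls. All of these lie within distance $\ell/2+2$ of the
lift of $q$. Comparing volumes gives $s\geq c_0e^{-\ell}$, for a
universal $c_0\in(0,1)$. In this case set
$\iota=\min\{\epsilon_0/5,\ c_0e^{-\ell}/3\}$.

Let $\delta=\iota/100$. Take a maximal $\delta$--separated subset of
$\{\inj\geq\iota/2\}$, and consider those of its Voronoi cells that
meet $\{\inj\geq\iota\}$. Each is a convex polyhedron of diameter at
most $2\delta$, with a universally bounded number of faces and
neighbors. There are $O(\delta^{-3}\vol(M))$ of them. Each lies in an
embedded ball of radius $10\delta$ about its center, and so contains at
most $1+\ell/\delta$ segments of $\gamma$.

The complement of these cells lies in $\{\inj<2\iota\}$. In the first
case the cells miss $\gamma$, and in the second case $\gamma$ misses
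$\{\inj<2\iota\}$. Either way, the components of
$\{\inj<2\iota\}\setminus\gamma$ have abelian fundamental group. By
Lemmas \ref{lem:straight} and \ref{lem:cells},
\[
\vol(M\setminus\gamma)
=O\bigl(\delta^{-3}(1+\ell/\delta)^5\vol(M)\bigr).
\]
Since $1/\delta=O(e^{\ell})$, this is $O(e^{9\ell}\vol(M))$.
\end{proof}

\subsection{A bound for a fixed manifold}

The geodesics $\gamma_k$ make two deep excursions into the cusp. The
next lemma shows that a single excursion contributes very little
volume, and this is the reason for the exponent $1/4$.

\begin{lemma}\label{lem:onearc}
Fix a flat torus $E$. Let $J$ be an embedded straight segment of length
$W$ in $E$, and let $\mathcal{T}$ be a triangulation of $E$ by a bounded
number of straight edges of bounded length, with the endpoints of $J$
among its vertices. Let $J'$ be the arc obtained by pushing the
interior of $J\times\{0\}$ into $E\times[0,1]$. Then the complement of
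some disjoint solid tori in $E\times[0,1]$ has a triangulation with
$O(\log(2+W))$ tetrahedra that extends $\mathcal{T}$ and contains $J'$
as a subcomplex.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the endpoints of $J$. For a basis $(e,f)$ of the
lattice of $E$, let $\mathcal{T}(e,f)$ be the cell structure formed by
the straight closed curves through $p$ and $q$ in the directions $e$
and $f$. If two cell structures of bounded size cross a bounded number
of times, then they bound a layer $E\times I$ with a bounded number of
tetrahedra, containing the vertical arcs over $p$ and $q$. One such
layer takes us from $\mathcal{T}$ to $\mathcal{T}(e,f)$ for a fixed
basis.

Consider replacing $f$ by $f+je$, for any integer $j$. The curves in
direction $e$ through $p$ and $q$ cut $E$ into one or two annuli. After
suitable powers of Dehn twists along the cores of these annuli,
$\mathcal{T}(e,f)$ crosses $\mathcal{T}(e,f+je)$ a bounded number of
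times, up to isotopy fixing $p$ and $q$. The twists are realized by
surgery on the cores, at an intermediate level of a layer. So this
change of basis costs a bounded number of tetrahedra and at most two
solid tori, regardless of $j$.

Now write the vector of $J$ as $\alpha e+\beta f$, with
$|\alpha|\geq|\beta|$. If $\beta=0$, then $|\alpha|<1$ because $J$ is
embedded. Otherwise a change of basis as above replaces $\alpha$ by a
number of absolute value at most $|\beta|/2$. We exchange $e$ and $f$
and repeat. After $O(\log(2+W))$ steps, both coordinates have absolute
value at most $1$. Then $J$ crosses $\mathcal{T}(e,f)$ a bounded number
of times, and one last layer of bounded size contains the top of $J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(2)]
Constants in this proof depend only on $M$. If $M$ is closed, fix a
geodesic triangulation. The geodesic $\gamma$ meets its simplices in
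$O(1+\ell)$ segments, and Lemmas \ref{lem:straight} and \ref{lem:cells}
give $\vol(M\setminus\gamma)=O((1+\ell)^5)$.

Now suppose that $M$ has cusps. We first choose polyhedral cusp
neighborhoods. Put a cusp at $\infty$, with lattice $\Lambda$. In the
coordinates $(z,\,|z|^2+t^2)$, geodesics are straight lines and
$\Lambda$ acts affinely. Take a $\Lambda$--invariant Delaunay
triangulation $\Delta$ of $\CC$ with vertex set $\Lambda$. Let $\psi$
be the convex piecewise linear function that agrees with $|z|^2$ at its
vertices, and set
\[
\phi=|z|^2+t^2-\psi(z).
\]
Then $\phi$ is $\Lambda$--invariant, is concave along straight lines,
and satisfies $\phi=t^2+O(1)$. For a large fixed $\tau_0$, the convex
set $\{\phi\geq\tau_0\}$ projects to an embedded cusp neighborhood. The
slab between any two levels of $\phi$ projects to a union of two convex
prisms, one over each triangle of $\Delta/\Lambda$.

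Choose disjoint neighborhoods of this kind for all the cusps, and fix a
geodesic triangulation of their complement $M_0$. As in the closed
case, $M_0$ and the polyhedra touching it contribute $O((1+\ell)^5)$
tetrahedra.

Consider one cusp neighborhood, and suppose $\gamma$ meets it in $m$
arcs, which we call \emph{excursions}. Let $\tau$ be the largest value
of $\phi$ on the second highest excursion, or $\tau=\tau_0$ if
$m\leq1$. Put $h=\sqrt\tau$. If $m\geq2$, then two excursions each have
length at least $2\log h-O(1)$. Also, every excursion is followed by an
arc in $M_0$ of length at least some fixed $d>0$. So in all cases
\begin{equation}\label{eq:budget}
4\log h+dm\leq\ell+O(1).
\end{equation}

In rising to Euclidean height $t$, a semicircle moves a horizontal
distance of at most $t$. Hence below the level $\tau+1$, the excursions
pass over $O(mh)$ triangles of $\Delta$. Slice the cusp at the levels
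$\tau+\frac12$ and $\tau+1$, and at every lower level where an
excursion passes from one triangle to another. This gives $O(1+mh)$
prisms, each containing $O(m)$ segments of $\gamma$. By Lemma
\ref{lem:cells}, they contribute $O((1+m)^6h)$ tetrahedra. By
\eqref{eq:budget},
\[
(1+m)^6h=O\bigl((1+m)^6e^{-dm/4}\,e^{\ell/4}\bigr)=O(e^{\ell/4}).
\]

Only the highest excursion can rise above $\tau+\frac12$. So the
triangulation induced on the level $\tau+1$ has bounded size. Suppose
that this excursion rises above that level, and let $J$ be the vertical
projection of its upper part to $\CC/\Lambda$. This is a straight
segment of length $O(e^{\ell/2})$. It is embedded, for otherwise two
translates of the arc would lie in one vertical plane with overlapping
projections, and would intersect. Hence the arc is isotopic to the arc
$J'$ of Lemma \ref{lem:onearc}, and it contributes $O(1+\ell)$
tetrahedra.

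What remains of $M$ consists of disjoint solid tori and cusp
neighborhoods, all disjoint from $\gamma$. Summing over the cusps and
applying Lemma \ref{lem:straight}, we obtain
$\vol(M\setminus\gamma)=O(e^{\ell/4})$.
\end{proof}

\end{document}
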